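\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\ba}{\mathbf a}
\newcommand{\vt}{\vartheta}
\newcommand{\vac}{|0\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[The staggered supersymmetric fermion chain]{Exact densities and duality for the staggered supersymmetric fermion chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

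\begin{document}

\begin{abstract}
We study the supersymmetric chain of hard-core fermions with arbitrary positive couplings of period three. Its two ground states are obtained from theta function solutions of the qKZB equation. We show that in every finite size all ground state densities are governed by one function of one invariant of the couplings, and we compute the infinite-size limit of this function. This proves the conjectures of Fendley and Hagendorf on the order parameters, the weak--strong duality and the sum rules of the chain.
\end{abstract}

\maketitle

\section{Introduction}

The $M_1$ model of Fendley, Schoutens and de Boer \cite{FSB} is a chain of spinless fermions which may not occupy adjacent sites. Its Hamiltonian is the anticommutator of two supercharges, even when each site $j$ is given its own coupling $\lambda_j$. On a ring of $3n$ sites there are two zero-energy states. For equal couplings the chain is critical and is closely related to the XXZ chain at $\Delta=-1/2$ \cite{FNS}. Couplings of period three are expected to give a lattice version of the sine-Gordon theory at its supersymmetric point.

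In 2010 Fendley and Hagendorf \cite{FH1,FH2} computed the ground states for $(\lambda_0,\lambda_1,\lambda_2)=(1,y,y)$ and up to $24$ sites. Let $\rho_n^\ev$ and $\rho_n^\od$ be the occupation probabilities of site $0$ in the ground states that are even and odd under reflection. They conjectured that
\begin{equation}\label{eq:FH}
\lim_{n\to\infty}\rho_n^{\ev,\od}=\frac{4y^2-1\pm4y\sqrt{y^2-1}}{8y^2+1}\quad(y\ge1),\qquad
\lim_{n\to\infty}\rho_n^{\ev,\od}=\frac{2y^2}{1+2y^2+\sqrt{1+8y^2}}\quad(y\le1),
\end{equation}
an analogue of the Onsager--Yang magnetisation formula. They further conjectured that the expansions at $y=0$ and $y=\infty$ do not depend on the size up to high order (the \emph{scale-free} property), that a hidden duality exchanges $y<1$ with $y>1$ in every finite size, and that the norms in size $n$ are products of components in sizes $n$ and $n+1$.

Later work treated the limits of extreme staggering \cite{HMVS}, produced similar conjectures for open chains \cite{BH}, and proposed a correspondence with the spectrum of the supersymmetric XYZ chain \cite{HF}. To our knowledge the conjectures just listed have remained open, and no formula for the densities has been given when the three couplings are distinct.

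Our starting point is a result of Finch, Weston and Zinn-Justin \cite{FWZ}. They solved the level-one quantum Knizhnik--Zamolodchikov--Bernard (qKZB) system of the elliptic SOS model by contour integrals of theta functions. At crossing parameter $\eta=2\pi/3$ the shift in this system is a period, and their two solutions become eigenvectors of the three-colour model.

We apply this idea to the fermion chain. The nome and the dynamical parameter account for the two ratios of couplings, and the product form of the integrand allows us to compute enough overlaps to determine the Gram matrix of the ground states. The outcome is simple. Put
\begin{equation}\label{eq:T}
x_j=\lambda_j^2,\qquad \nu_j=\frac{x_j}{x_0+x_1+x_2},\qquad T=\frac1{\nu_0\nu_1\nu_2}.
\end{equation}
The occupation number of site $j$, compressed to the ground space, has characteristic polynomial
\[
\rho^2-\bigl(1+\gamma_n-(1+3\gamma_n)\nu_j\bigr)\rho+\gamma_n,
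\]
where $\gamma_n$ depends on the couplings only through $T$. As $n\to\infty$, $\gamma_n$ tends to the root in $(0,1/9]$ of $(1+3\gamma)^3=T\gamma(1-\gamma)^2$. The first statement contains the duality and the second contains \eqref{eq:FH}.

The paper is arranged as follows. In Section~\ref{sec:gs} we recall the chain and the qKZB solutions, and construct the ground states. In Section~\ref{sec:ov} we compute their overlaps and Gram matrix, and prove the sum rules. Section~\ref{sec:fin} deals with the densities in finite size and the duality, and Section~\ref{sec:inf} with the infinite chain and the scale-free property. In Section~\ref{sec:disc} we compare with earlier work and say what is left open. Appendix~\ref{app:ex} gives the smallest sizes, and Appendix~\ref{app:trig} treats the critical point.

\section{The Construction of the Ground States}\label{sec:gs}

In this section we reduce the densities to a Gram matrix, parametrise the couplings by theta functions, and transport the qKZB solutions to the chain. The main result is Theorem~\ref{thm:gs}.

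\subsection{The fermion chain}
Fix $n\ge1$. Let $c_j,c_j^\dagger$ be fermion operators with $c_{j+3n}=c_j$, and let $\hat n_j=c_j^\dagger c_j$. The state space is spanned by the occupation states with no two adjacent fermions. We use the bilinear form for which these states are orthonormal. For non-zero couplings $\lambda_j=\lambda_{j+3}$, let $\cQ^-=\sum_{j=1}^{3n}\lambda_jc_j$ and let $\cQ^+$ be its transpose on the state space. Both square to zero, and the Hamiltonian is
\begin{equation}\label{eq:H}
\begin{split}
H=\{\cQ^+,\cQ^-\}=\sum_{j=1}^{3n}\Bigl[&\lambda_j\lambda_{j+1}(1-\hat n_{j-1})(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j)(1-\hat n_{j+2})\\
&+x_j(1-\hat n_{j-1})(1-\hat n_{j+1})\Bigr].
\end{split}
\end{equation}
Call the couplings \emph{physical} if they are positive up to a common complex factor. In that case $\cK=\ker H$ has dimension two and consists of states with $n$ fermions (\cite{FSB}, \cite[Section 2]{FH2}). The state space is the orthogonal sum of $\cK$, $\im\cQ^+$ and $\im\cQ^-$, and $\ker\cQ^\pm=\cK\oplus\im\cQ^\pm$. Let $P$ be the orthogonal projector onto $\cK$. The \emph{densities} are the operators $\rho_j=P\hat n_jP$ on $\cK$.

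\begin{dfn}
With $\sigma=(-1)^{n-1}$, define
\[
A_i=\sigma^i\lambda_i^n\prod_{k=0}^{n-1}c^\dagger_{i+3k}\vac,\qquad
B_i=\sigma^{i+1}\prod_{k=0}^{n-1}\Bigl(\frac{c^\dagger_{i+3k+1}}{\lambda_{i+1}}-\frac{c^\dagger_{i+3k+2}}{\lambda_{i+2}}\Bigr)\vac,
\]
where $k$ increases from left to right. These states depend only on $i$ mod $3$. The \emph{Gram matrix} is $G=(G_{ij})_{i,j=0,1}$, with $G_{ij}=\ip{PA_i}{PA_j}$.
\end{dfn}

\begin{lem}\label{lem:pair}
The vectors $PA_0,PA_1$ form a basis of $\cK$, and $PA_0+PA_1+PA_2=0$. Every $\psi\in\cK$ satisfies
\begin{equation}\label{eq:expand}
\psi=\ip{B_0}{\psi}\,PA_1-\ip{B_1}{\psi}\,PA_0 .
\end{equation}
\end{lem}
\begin{proof}
No fermion can be added to $A_j$, so $\cQ^+A_j=0$. Each factor of $B_i$ anticommutes with $\cQ^-$, so $\cQ^-B_i=0$. Hence $\ip{B_i}{PA_j}=\ip{B_i}{A_j}$, which equals $0,1,-1$ for $j\equiv i,i+1,i+2$. Therefore $\ip{B_0}{\cdot}$ and $\ip{B_1}{\cdot}$ are coordinates on $\cK$, in which $PA_0,PA_1,PA_2$ are $(0,-1)$, $(1,0)$, $(-1,1)$.
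\end{proof}

Translation by three sites multiplies each $A_i$ by $\sigma$, so it is scalar on $\cK$. Thus $\rho_{j+3}=\rho_j$ and $\rho_0+\rho_1+\rho_2=1$. Let $N_k$ count the fermions on the sites congruent to $k$ mod $3$. The projector $P$ is rational in the couplings, and $\lambda_k\mapsto-\lambda_k$ is undone by $(-1)^{N_k}$. So $G$ is a rational function of $x_0,x_1,x_2$, homogeneous of degree $n$. Write $D_k=x_k\partial/\partial x_k$.

\begin{lem}\label{lem:var}
The matrix of $n\rho_k$ in the basis $PA_0,PA_1$ is $G^{-1}D_kG$.
\end{lem}
\begin{proof}
Let $E=\prod_j\lambda_j^{\hat n_j}$. Neither $E^{-1}\cQ^+E$ nor $E^{-1}A_i$ depends on the couplings, and $PA_i\in A_i+\im\cQ^+$. It follows that $D_k(PA_i)\in\frac12N_kPA_i+\im\cQ^+$. Since $\im\cQ^+$ is orthogonal to $\cK$, we get $D_kG_{ij}=\ip{PA_i}{N_kPA_j}$.
\end{proof}

\subsection{Elliptic couplings}
Throughout, $\eta=2\pi/3$, $p=e^{i\pi\tau}$ and $f(u)=\vt_1(u|\tau)/\vt_1(\eta|\tau)$. Thus $f$ is odd, $f(\eta)=1$, and
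\[
f(u+\pi)=-f(u),\qquad f(u+\pi\tau)=-p^{-1}e^{-2iu}f(u).
\]
For a dynamical parameter $\zeta$ we set
\begin{equation}\label{eq:param}
w_j=\zeta+j\eta,\qquad f_j=f(w_j),\qquad \Pi=\Pi(\zeta)=f_0f_1f_2,\qquad x_j=\lambda_j^2=f_j^3 .
\end{equation}
The function $\Pi$ has simple zeros on $\frac\pi3\Z+\pi\tau\Z$ and no others. With $\ell_j=f'(w_j)/f_j$ we have
\begin{equation}\label{eq:ell}
\ell_{j+1}-\ell_j=-2f'(\eta)-f'(0)\,x_{j-1}/\Pi .
\end{equation}
Indeed, both sides are elliptic in $w_j$, have the same simple poles and residues, and agree at $w_j=\eta$. Summing over $j$ gives
\begin{equation}\label{eq:t}
x_0+x_1+x_2=t\,\Pi,\qquad t=-6f'(\eta)/f'(0).
\end{equation}
So $T=t^3$ depends only on $\tau$. We call $(\tau,\zeta)$ \emph{admissible} if $\tau\in i\R_{>0}$ and $\zeta=r+\pi\tau/2$ with $r\in\R$. The $x_j$ are then proportional to $\vt_4(r+j\eta|\tau)^3>0$, and we choose the signs of the $\lambda_j$ to make them physical.

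\begin{lem}\label{lem:param}
Every positive triple $(x_0,x_1,x_2)$ with $T>27$ is proportional to an admissible one. If $\tau\in i\R_{>0}$ and $\Pi(\zeta)\ne0$, then $(\tau,\zeta)$ are local holomorphic coordinates for the ratios $(x_0:x_1:x_2)$.
\end{lem}
\begin{proof}
Taking $r=0$ in \eqref{eq:t} gives
\begin{equation}\label{eq:xi}
t=\xi^2+\frac2\xi,\qquad \xi=\frac{\vt_4(0|\tau)}{\vt_4(\eta|\tau)}=\prod_{k\ge1}\frac{(1-p^{2k-1})^2}{1+p^{2k-1}+p^{4k-2}} .
\end{equation}
On $0<p<1$, $\xi$ decreases from $1$ to $0$ and $t$ increases from $3$ to $\infty$, both with non-zero derivative. In the plane $\sum\log x_j=0$, a level set of $t=\sum x_j$ is a closed convex curve. As $r$ varies we obtain a connected subset of this curve. The subset is invariant under cyclic permutation of the $x_j$, which is a rotation by $2\pi/3$, so it is the whole curve. Finally, \eqref{eq:ell} and \eqref{eq:t} give $\partial_\zeta\log(x_{j+1}/x_j)=f'(0)\,t\,(1-3\nu_{j-1})$. These three numbers cannot all vanish, because $T\ne27$.
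\end{proof}

\subsection{The qKZB solutions}
Let $L=2n$. A \emph{path} is a sequence of integers $\ba=(a_1,\dots,a_L)$ with $a_i-a_{i-1}=\pm1$, where $a_0=a_L$. Let $\alpha_1<\dots<\alpha_n$ be the indices $i$ for which $a_i-a_{i-1}=1$. We use the notation
\[
g^\pm(w)=\vt_3(w|2\tau)\pm\vt_2(w|2\tau),\qquad
d\mu_n=\prod_{1\le l<k\le n}f(v_k-v_l)f(\eta+v_l-v_k)\prod_{l=1}^n\frac{f'(0)\,dv_l}{2\pi i}.
\]
For $\mathbf u=(u_1,\dots,u_L)$ near $0$, define
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi^\pm_\ba(\mathbf u)={}&f_{a_L}\prod_{i<j}f(\eta-u_i+u_j)\oint d\mu_n\;g^\pm\Bigl(w_{a_L}-n\eta-2\sum_lv_l-\sum_mu_m\Bigr)\\
&\times\prod_{l=1}^n\frac{f(w_{a_{\alpha_l}}+v_l+u_{\alpha_l})}{\prod_{m\le\alpha_l}f(v_l+u_m)\prod_{m\ge\alpha_l}f(\eta+v_l+u_m)} ,
\end{split}
\end{equation}
where each contour is a small circle about $0$ enclosing the points $-u_m$. Up to a constant factor and the substitution $v_l\mapsto-v_l$, these are the functions $\Psi^{(3)}\pm\Psi^{(2)}$ of \cite{FWZ}. They are $2\pi$-periodic in $\zeta$ and in each $u_m$. In particular they are unchanged when all heights are shifted by $3$, and the qKZB shift $3\eta$ can be dropped. The main result of \cite{FWZ} then reads as follows.

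\begin{thm}[{\cite[Lemma 2.9 and Theorem 2.10]{FWZ}}]\label{thm:FWZ}
Let $\Psi=\Psi^\pm$, let $s_i$ exchange $u_i$ and $u_{i+1}$, and put $u=u_i-u_{i+1}$. Showing only the heights $a_{i-1},a_i,a_{i+1}$, we have
\begin{align*}
s_i\Psi_{a,a\pm1,a\pm2}&=\frac{f(\eta+u)}{f(\eta-u)}\,\Psi_{a,a\pm1,a\pm2},\\
s_i\Psi_{a,a\pm1,a}&=\frac{f(w_a\mp u)\,\Psi_{a,a\pm1,a}+f(u)f_{a\pm1}\,\Psi_{a,a\mp1,a}}{f(\eta-u)f_a}.
\end{align*}
Moreover, $\Psi_{a_La_1\dots a_{L-1}}(u_L,u_1,\dots,u_{L-1})=-\Psi_{a_1\dots a_L}(u_1,\dots,u_L)$.
\end{thm}

By the last relation, the exchange relations also hold for $i=L$, with indices mod $L$. From now on $\Psi^\pm_\ba$ denotes the value at $\mathbf u=0$.

\subsection{From paths to fermions}
Let $S$ be a hard-core configuration of $n$ fermions, extended periodically to $\Z$. Cover $\Z$ with a domino $\{j,j+1\}$ for each $j\in S$ and with monomers elsewhere. A \emph{cut} is an integer $b\notin S$. The sites $b+1,\dots,b+3n$ are covered by $n$ dominoes and $n$ monomers. Starting from $a_0=b$, we read a monomer as an up step and a domino as a down step. This gives a path $\ba$ in which $a_i$ is congruent mod $3$ to the right end of the $i$-th tile.

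\begin{dfn}\label{def:psi}
Let $j_1<\dots<j_n$ be the elements of $S$ in $\{b+1,\dots,b+3n\}$. We set
\[
\psi^\pm=(-1)^{n(n-1)/2}\sum_S(-1)^{b+j_1+\dots+j_n}\,\Psi^\pm_\ba\prod_{k=1}^n\frac{\lambda_{j_k}}{f_{j_k}}\;c^\dagger_{j_1}\cdots c^\dagger_{j_n}\vac .
\]
\end{dfn}

Each term is independent of the cut. Moving $b$ across one tile rotates the path, which changes the sign of $\Psi_\ba$. For a monomer, $(-1)^b$ changes sign as well. For a domino, $b$ increases by $2$, replacing $j_1$ by $j_1+3n$ gives $(-1)^n$, and reordering the fermions gives $(-1)^{n-1}$.

\begin{lem}\label{lem:zero}
We have $H\psi^\pm=0$.
\end{lem}
\begin{proof}
Write the exchange relations as $s_i\Psi=(1+uh_i+O(u^2))\Psi$. To first order they give $h_i\Psi=(\partial_{u_{i+1}}-\partial_{u_i})\Psi$ at $\mathbf u=0$. Hence $\sum_{i=1}^Lh_i\Psi=0$. Put $k=f'(\eta)$ and $\varepsilon=f'(0)/\Pi$. We show that Definition~\ref{def:psi} turns $\sum h_i$ into $-\varepsilon H$.

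At a vertex of height $c$, the diagonal entry of $h_i$ is $2k$ if the path is straight, $k-\ell_{c-1}$ at a peak, and $k+\ell_{c+1}$ at a valley. We make two changes that preserve the sum over vertices. There are as many up-up as down-down vertices, so we assign $4k$ to the former and $0$ to the latter. Next, for each up step $c\to c+1$, we add $k-\ell_c$ at its initial vertex and subtract it at its final vertex. Peaks now contribute $0$. By \eqref{eq:ell} and \eqref{eq:t}, valleys and up-up vertices contribute respectively
\[
2k+\ell_{c+1}-\ell_c=-\varepsilon x_{c-1},\qquad 4k-\ell_c+\ell_{c-1}=-\varepsilon(x_{c-1}+x_c).
\]
The total is $-\varepsilon$ times the sum of $x_{c-1}$ over up steps $c\to c+1$ and of $x_c$ over up-up vertices. There are as many steps $c\to c+1$ as steps $c+1\to c$, and each of the latter carries a fermion at a site congruent to $c-1$. An up-up vertex corresponds to three consecutive empty sites whose centre is congruent to $c$. We have obtained $-\varepsilon$ times the diagonal part of \eqref{eq:H}.

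The allowed hops of a fermion are exactly the flips $(a,a\pm1,a)\to(a,a\mp1,a)$. Such a flip moves a fermion from a site $j\equiv a\mp1$ to an adjacent site $j'\equiv a\pm1$. Choose the cut so that it does not separate the two tiles involved. The hopping term of $H$ then contributes $\Psi_{a,a\mp1,a}$ with the coefficient
\[
-\lambda_j\lambda_{j'}\cdot\frac{\lambda_{j'}}{f_{j'}}\cdot\frac{f_j}{\lambda_j}=-\Pi\,\frac{f_{a\pm1}}{f_a}.
\]
This is $-1/\varepsilon$ times the off-diagonal entry $f'(0)f_{a\pm1}/f_a$ of $h_i$.
\end{proof}

We also need the \emph{squeezed} states
\[
C_i=\sigma^i\lambda_i^{\epsilon}\,c^\dagger_{i-n+1}c^\dagger_{i-n+3}\cdots c^\dagger_{i+n-1}\vac,
\]
where $\epsilon=0$ if $3$ divides $n$ and $\epsilon=1$ otherwise. Put $\Lambda=\lambda_0\lambda_1\lambda_2$, so that $\Lambda^2=\Pi^3$.

\begin{thm}\label{thm:gs}
For admissible $(\tau,\zeta)$, the vectors $\psi^+,\psi^-$ form a basis of $\cK$. Their squeezed components are
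\begin{equation}\label{eq:sq}
\ip{C_i}{\psi^\pm}=(-1)^{n(n-1)/2}\,\Omega_n\,f_i\,g^\pm(w_i),
\end{equation}
where $\Omega_n=\Lambda^k,\ \Pi\Lambda^k,\ \Lambda^{k+1}$ for $n=3k,\ 3k+1,\ 3k+2$.
\end{thm}
\begin{proof}
With the cut $b=i-2n$, the path of $C_i$ has $\alpha_l=l$. Integrating over $v_1,v_2,\dots$ in turn, we meet only simple poles and find $\Psi^\pm_\ba=g^\pm(w_i)\prod_{l=0}^nf_{i+n+l}$. The occupied sites are congruent mod $3$ to $i+n+2,\dots,i+2n+1$, and $(-1)^{b+\sum j_k}=\sigma^i$. Hence
\[
\ip{C_i}{\psi^\pm}=(-1)^{n(n-1)/2}\,g^\pm(w_i)\,\frac{f_{i+n}f_{i+n+1}}{f_{i+2n+1}}\;\lambda_i^\epsilon\prod_{j=i+n+2}^{i+2n+1}\lambda_j ,
\]
which is \eqref{eq:sq} in each of the three cases. The classical identity
\begin{equation}\label{eq:gg}
g^+(w_0)g^-(w_1)-g^-(w_0)g^+(w_1)=2\vt_1(\zeta+\eta/2|\tau)\,\vt_1(\eta/2|\tau)
\end{equation}
shows that $\psi^+$ and $\psi^-$ are independent whenever $\Pi\ne0$. They lie in $\cK$ by Lemma~\ref{lem:zero}.
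\end{proof}

\section{Overlaps and Sum Rules}\label{sec:ov}

In this section we show that the overlaps with $A_i$ and with $B_i$ are consecutive members of one sequence of integrals. This yields the Gram matrix and the sum rules.

\subsection{The overlaps}
\begin{dfn}
For $m\ge0$ let $F_m^\pm(w)=f(w)^{2m+1}Q_m^\pm(w)$, where $Q_0^\pm=g^\pm$ and
\begin{equation}\label{eq:Q}
Q^\pm_m(w)=\oint d\mu_m\;g^\pm\Bigl(w-m\eta-2\sum_lv_l\Bigr)\prod_{l=1}^m\frac{f(w-\eta+v_l)\,f(\eta-v_l)}{f(v_l)^{2l}\,f(\eta+v_l)^{2m+2-2l}} .
\end{equation}
We regard $F_m$ and $Q_m$ as vectors with two components. For two such vectors we write $[X,Y]=X^+Y^--X^-Y^+$.
\end{dfn}

\begin{prop}\label{prop:ov}
For $n\ge1$ we have
\begin{gather}
\ip{A_i}{\psi^\pm}=\Pi\,F^\pm_{n-1}(w_i),\qquad \ip{B_i}{\psi^\pm}=-\Pi^{-n}F_n^\pm(w_i),\label{eq:ov}\\
Q_n(\eta)=(-1)^{n+1}Q_{n-1}(0).\label{eq:link}
\end{gather}
\end{prop}
\begin{proof}
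With the cut $b=i-2$, the path of $A_i$ is $(i+2,i+1,\dots,i+2,i+1)$ up to a shift by $3$, and the sign in Definition~\ref{def:psi} is $\sigma^i$. Here $\alpha_l=2l-1$, so the pole at $v_1=0$ is simple. Taking its residue gives
\begin{equation}\label{eq:neel}
\Psi^\pm_{i+2,i+1,\dots,i+2,i+1}=f_{i+1}f_{i+2}\,Q^\pm_{n-1}(w_i).
\end{equation}
Multiplying by $\lambda_i^{2n}/f_i^n=f_i^{2n}$ gives the first formula.

With the cut $b=i$, the configurations in $B_i$ give the $2^n$ paths with $a_{2l}=i$ and $a_{2l-1}=i\pm1$. The signs in $B_i$ and in Definition~\ref{def:psi} multiply to $-1$. The $l$-th fermion sits at a site congruent to $i\mp1$ and contributes $1/f_{i\mp1}=f_if_{i\pm1}/\Pi$. Thus
\[
\ip{B_i}{\psi^\pm}=-(f_i/\Pi)^n\,\Sigma^\pm,\qquad \Sigma^\pm=\sum_\ba\Psi^\pm_\ba\prod_{l=1}^nf_{a_{2l-1}},
\]
the sum being over these paths. The choice of $a_{2l-1}$ affects only the $l$-th factor in the second line of \eqref{eq:Psi}, so the sum can be taken factor by factor. With $w=w_i$ and $v=v_l$, the two choices have the common denominator $f(v)^{2l}f(\eta+v)^{2n+2-2l}$, and their numerators add up to
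\[
f(w+\eta)f(w+\eta+v)f(v)+f(w-\eta)f(w+v)f(\eta+v)=f(w)f(w-\eta+v)f(\eta-v).
\]
This identity holds because its terms are theta functions of order two in $w$ with equal multipliers, and the two sides agree at $w=0,\pm\eta$. Hence $\Sigma^\pm=f_i^{n+1}Q_n^\pm(w_i)$, which gives the second formula.

Finally, put $w_i=\eta$ in $\Sigma^\pm$. Then $f_{i-1}=0$ and $f_{i+1}=-1$, so only the path with every $a_{2l-1}=i+1$ survives. By \eqref{eq:neel} its contribution is $(-1)^{n+1}Q^\pm_{n-1}(0)$.
\end{proof}

\subsection{Analytic properties}
The integral \eqref{eq:Q} is holomorphic in $w$ and $\tau$. We have $g^\pm(w+\pi)=g^\mp(w)$ and $g^\pm(w+\pi\tau)=\pm p^{-1/2}e^{-iw}g^\pm(w)$, and therefore
\begin{equation}\label{eq:per}
F_m^\pm(w+\pi)=(-1)^{m+1}F_m^\mp(w),\qquad
F_m^\pm(w+\pi\tau)=\mp(-1)^m\bigl(p^{-3/2}e^{-3iw}\bigr)^{2m+1}F_m^\pm(w).
\end{equation}

\begin{lem}\label{lem:TQ}
For $m\ge0$, the function $Q_m$ is even and
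\begin{gather}
F_m(w)+F_m(w+\eta)+F_m(w-\eta)=0,\label{eq:TQ}\\
[F_m(w),F_m(w+\eta)]=W_m\,\Pi(w)^{2m+1},\qquad W_m=-[Q_m(0),Q_m(\eta)].\label{eq:W}
\end{gather}
The function $W_m(\tau)$ has no zeros on $i\R_{>0}$.
\end{lem}
\begin{proof}
For admissible parameters, \eqref{eq:TQ} follows from $\sum PA_i=0$ and \eqref{eq:ov} in size $m+1$. It extends by analytic continuation. By \eqref{eq:TQ}, the bracket $[F_m(w),F_m(w+\eta)]$ is $\eta$-periodic. It vanishes to order at least $2m+1$ on $\pi\Z+\pi\tau\Z$, hence at all zeros of $\Pi$. By \eqref{eq:per} its quotient by $\Pi^{2m+1}$ is elliptic, so it is constant, and $w\to0$ gives the value. For imaginary $\tau$ we have $W_m\ne0$, because $\psi^\pm$ and $PA_0,PA_1$ are both bases of $\cK$.

To prove evenness we may take $\tau$ imaginary. The function $\tilde F(w)=F^+_m(-w)$ is $2\pi$-periodic, satisfies \eqref{eq:TQ}, is divisible by $f^{2m+1}$, and has the same multiplier under $\pi\tau$ as $F_m^+$. Solve $\tilde F=aF_m^++bF_m^-$ at the two points $w$ and $w+\eta$ by Cramer's rule. The argument above shows that $a(w)$ and $b(w)$ are entire and $\eta$-periodic. Under $\pi\tau$, $a$ is periodic and $b$ is antiperiodic. So $b=0$ and $a=\pm1$, and by \eqref{eq:per} the vector $Q_m$ is either even or odd. It is not odd, since $W_m\ne0$.
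\end{proof}

\begin{prop}\label{prop:G}
In the parametrisation \eqref{eq:param},
\begin{equation}\label{eq:G}
G_{ij}=\frac{[F_n(w_j),F_{n-1}(w_i)]}{W_n\,\Pi^n},\qquad \det G=\Pi^{2n}\,\frac{W_{n-1}}{W_n}.
\end{equation}
\end{prop}
\begin{proof}
Pairing \eqref{eq:expand} for $\psi^\pm$ with $A_i$ and using \eqref{eq:ov} gives
\[
\Pi^{n+1}F_{n-1}(w_i)=G_{i0}\,F_n(w_1)-G_{i1}\,F_n(w_0).
\]
Taking brackets with $F_n(w_j)$ and using \eqref{eq:W} gives the entries. The bracket of the two equations $i=0,1$ gives the determinant. Both identities extend from admissible parameters by analytic continuation.
\end{proof}

\subsection{Polynomiality}
\begin{prop}\label{prop:laurent}
Let $\varphi=(\varphi_0,\varphi_1,\varphi_2)\in\C^3$ have sum zero. There is a unique vector $\psi_n[\varphi]$, whose components are Laurent polynomials in $\lambda_0,\lambda_1,\lambda_2$, such that $H\psi_n[\varphi]=0$ and $\ip{C_i}{\psi_n[\varphi]}=\varphi_i$. Consecutive sizes are related by
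\begin{equation}\label{eq:rec}
\ip{B_i}{\psi_n[\varphi]}=(-1)^{n+1}\Lambda^{-\lceil2n/3\rceil}\,\ip{A_i}{\psi_{n+1}[\varphi]} .
\end{equation}
\end{prop}
\begin{proof}
If $\Pi\ne0$, then by \eqref{eq:gg} and \eqref{eq:TQ} there are unique numbers $k^\pm$ such that $\varphi_i=k^+F_0^+(w_i)+k^-F_0^-(w_i)$ for all $i$. By Theorem~\ref{thm:gs}, for admissible parameters the linear conditions on $\psi_n[\varphi]$ have the unique solution
\begin{equation}\label{eq:psiphi}
\psi_n[\varphi]=(-1)^{n(n-1)/2}\,\Omega_n^{-1}(k^+\psi^++k^-\psi^-).
\end{equation}
Hence $\psi_n[\varphi]$ is a homogeneous rational function of the couplings. Since $k^\pm$ do not depend on $n$, \eqref{eq:rec} follows from \eqref{eq:ov}.

It remains to exclude poles in $(\C^\times)^3$. The right side of \eqref{eq:psiphi} is unchanged if the basis $g^\pm$ is replaced by $\vt_3(w|2\tau)$, $p^{-1/2}\vt_2(w|2\tau)$. In this basis the determinant \eqref{eq:gg} stays non-zero at $p=0$. So the right side is holomorphic on the set of $(p,\zeta,\lambda)$ with $|p|<1$, $\Pi\ne0$ and $\lambda_j^2=f_j^3$. This set is connected, since a loop around a zero of $f_j$ changes the sign of $\lambda_j$ alone.

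Now $T=27+729p^2\prod_{k\ge1}(1-p^{6k})^{12}(1-p^{2k})^{-12}$ (see \cite{R1}). This is a Hauptmodul for $\Gamma_0(3)$, and it takes every complex value on $|p|<1$. For fixed $p$, the point $(x_0:x_1:x_2)$ moves with $\zeta$ on the irreducible curve $(\sum x_j)^3=Tx_0x_1x_2$. It covers the whole curve, except for the node $(1:1:1)$ when $p=0$. Thus a polar hypersurface of $\psi_n[\varphi]$ in $(\C^\times)^3$ would lie in $x_0=x_1=x_2$, which has codimension two. So there is none.
\end{proof}

\subsection{The sum rules}
Let $\lambda=(1,y,y)$. The reflection $j\mapsto-j$ commutes with $H$. We choose its sign so that it maps $A_i$ to $A_{-i}$. It then maps $B_0$ to $-B_0$, so $PA_0$ is even and $PB_0$ is odd.

Following \cite{FH2}, let $\psi_n^\ev$ and $\psi_n^\od$ be the even and odd ground states whose components are coprime polynomials in $y$. Let $m_n$ and $m_{-n}$ be their respective components along $c_1^\dagger c_4^\dagger\cdots c^\dagger_{3n-2}\vac$. At $y=0$, $H$ is diagonal and its kernel is spanned by this state and its mirror image. We may therefore normalise $m_{\pm n}(0)=1$, and then both square norms equal $2$ at $y=0$. Let $\mathcal S=\prod_{k=0}^{n-1}(c^\dagger_{3k+1}-c^\dagger_{3k+2})\vac=\sigma y^nB_0$. All statements of the next theorem were conjectured in \cite[Section 3.3]{FH2}.

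\begin{thm}\label{thm:sum}
The non-zero squeezed components of $\psi_n^\ev$ and $\psi_n^\od$ are monomials in $y$, and
\[
\ip{\psi_n^\ev}{\psi_n^\ev}=2m_nm_{-n-1},\qquad \ip{\psi_n^\od}{\psi_n^\od}=2m_{-n}m_{n+1},\qquad \ip{\mathcal S}{\psi_n^\od}=2m_{n+1}.
\]
The polynomials $m_{n+1}$ and $m_{-n}$ have degree $\lfloor n^2/2\rfloor$ in $y$.
\end{thm}
\begin{proof}
The reflection maps $C_i$ to $\pm C_{-i}$, with a sign independent of $i$. So for $\varphi=(2,-1,-1)$ and $\varphi=(0,1,-1)$ the vectors $\psi_n[\varphi]$ have definite and opposite parities. Their components are Laurent polynomials in $y$, and at least one is a monomial. Hence they are $\psi_n^\ev$ and $\psi_n^\od$, in some order, up to monomial factors. This proves the first claim.

A ground state is even if and only if it is orthogonal to $B_0$, and odd if and only if it is orthogonal to $A_0$. By \eqref{eq:rec}, $\psi_n[\varphi]$ and $\psi_{n+1}[\varphi]$ therefore have opposite parities. We also have
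\[
\ip{A_0}{\psi_n^\ev}=-2\ip{A_1}{\psi_n^\ev}=-2\sigma y^nm_n,\qquad \ip{A_1}{\psi_n^\od}=\sigma y^nm_{-n}.
\]
Thus \eqref{eq:rec} shows that $\ip{B_1}{\psi_n^\ev}$ and $\ip{B_0}{\psi_n^\od}$ equal $m_{-n-1}$ and $m_{n+1}$ up to monomials. By \eqref{eq:expand},
\[
\ip{\psi_n^\ev}{\psi_n^\ev}=-\ip{B_1}{\psi_n^\ev}\ip{A_0}{\psi_n^\ev},\qquad
\ip{\psi_n^\od}{\psi_n^\od}=\ip{B_0}{\psi_n^\od}\ip{A_1}{\psi_n^\od}=m_{-n}\ip{\mathcal S}{\psi_n^\od}.
\]
The monomials are fixed by the values at $y=0$, and the three formulae follow.

As $y\to\infty$, $\psi_n^\ev$ and $\psi_n^\od$ become parallel to $A_0$ and $\mathcal S$, which span the kernel of $H$ at $\lambda=(0,1,1)$ \cite[Section 3.1]{FH2}. Their square norms are thus asymptotic to $4y^{2n}m_n^2$ and $2^nm_{-n}^2$. This gives $\deg m_{-n-1}=2n+\deg m_n$ and $\deg m_{n+1}=\deg m_{-n}$. The degrees follow by induction from $m_{\pm1}=1$.
\end{proof}

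\section{The Densities in Finite Size}\label{sec:fin}

We return to three arbitrary couplings. In this section we find the spectrum of $\rho_j$ from the behaviour of \eqref{eq:G} at the zeros of $\Pi$, and then deduce the duality.

\subsection{The characteristic polynomial}
For $T>27$ define
\begin{equation}\label{eq:gamma}
\gamma_n(T)=-\frac13-\frac t{3n}\,\frac{d}{dt}\log\frac{W_{n-1}}{W_n}.
\end{equation}

\begin{thm}\label{thm:fin}
For all positive couplings and all $j$,
\begin{equation}\label{eq:trdet}
\tr\rho_j=1+\gamma_n-(1+3\gamma_n)\nu_j,\qquad \det\rho_j=\gamma_n ,
\end{equation}
where $\gamma_n=\gamma_n(T)$ is extended to $T=27$ by continuity. Moreover,
\begin{equation}\label{eq:comm}
\det(\rho_0\rho_1-\rho_1\rho_0)=\frac{(1+3\gamma_n)^3}{T}-\gamma_n(1-\gamma_n)^2 .
\end{equation}
\end{thm}
\begin{proof}
The $\rho_j$ are continuous in the couplings, so by Lemma~\ref{lem:param} it suffices to treat admissible parameters. We have $D_j\log\Pi=\frac13$ and $D_j\log t=\nu_j-\frac13$. By Lemma~\ref{lem:var}, $n\tr\rho_j=D_j\log\det G$, so the trace formula follows from \eqref{eq:G}.

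The determinant $\det\rho_j=\det(D_jG)/(n^2\det G)$ is a rational function of the ratios of the $x_k$. For fixed imaginary $\tau$ it is therefore an elliptic function of $\zeta$. By Lemma~\ref{lem:param} and \eqref{eq:G}, its poles can only lie at zeros of $\Pi$. The shift $\zeta\mapsto\zeta+\eta$ permutes the three functions $\det\rho_j$ cyclically, so it is enough to examine them at $\zeta=0$.

Near that point take $t$ and $z=f_0/f_1$ as coordinates, so that $z^3=x_0/x_1$. We write $O(z^k)$ for $z^k$ times a holomorphic function of $(t,z)$. By \eqref{eq:G} and Lemma~\ref{lem:TQ},
\[
\frac{G_{00}}{x_0^n}=\frac{[Q_n(\zeta),Q_{n-1}(\zeta)]}{W_n\,f(\zeta+\eta)^nf(\zeta-\eta)^n}
\]
is even in $\zeta$. It equals $1$ at $\zeta=0$, by \eqref{eq:link} and \eqref{eq:W}. So the symmetric matrix $\Gamma=G/x_1^n$ satisfies
\[
\Gamma_{00}=z^{3n}\bigl(1+O(z^2)\bigr),\qquad \Gamma_{01}=\Gamma_{10}=O(z^{n+1}),\qquad \Gamma_{11}=O(z^{-n}).
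\]
Its determinant vanishes to order exactly $2n$, so $z^n\Gamma_{11}\ne0$ at $z=0$. The derivations $D_0$ and $D_2$ kill $x_1$, and on functions of $(t,z)$ they act as
\[
D_0=\bigl(\nu_0-\tfrac13\bigr)t\partial_t+\tfrac13z\partial_z,\qquad D_2=\bigl(\nu_2-\tfrac13\bigr)t\partial_t .
\]
Since $\nu_j=x_j/(t\Pi)$, we have $\nu_0=O(z^2)$ and $\nu_2=O(z^{-1})$.

It follows that $D_2\Gamma_{00}=O(z^{3n+1})$, $D_2\Gamma_{01}=O(z^n)$ and $D_2\Gamma_{11}=O(z^{-n-1})$. Hence $\det D_2\Gamma=O(z^{2n})$, and $\det\rho_2$ is regular. The same argument with the coordinate $f_0/f_2$ applies to $\det\rho_1$. For $j=0$ we have $D_0\log\Gamma_{00}=n+O(z)$ and $D_0\Gamma_{01}=O(z^{n+1})$, while $D_0\log\Gamma_{11}$ is regular. Therefore
\[
n\det\rho_0=D_0\log\Gamma_{11}+O(z),\qquad n\tr\rho_0=n+D_0\log\Gamma_{11}+O(z).
\]
So $\det\rho_0$ is regular, and its value at $\zeta=0$ is $\tr\rho_0-1=\gamma_n$. The three elliptic functions have no poles and are permuted by a shift. Hence all of them equal $\gamma_n$.

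For \eqref{eq:comm}, regard $\det$ as a quadratic form on symmetric $2\times2$ matrices. The left side is four times the Gram determinant of $\rho_0,\rho_1,1$ for this form, and we may replace $1$ by $\rho_2$. The diagonal entries are then $\gamma_n$. For $\{i,j,k\}=\{0,1,2\}$, the $(i,j)$ entry is $\frac12\det(1-\rho_k)-\gamma_n=\frac12(1+3\gamma_n)\nu_k-\gamma_n$. Expanding with $\sum\nu_k=1$ gives the result.
\end{proof}

\subsection{Duality}
For $\lambda=(1,y,y)$ with $y>0$, normalise $\psi_n^\ev,\psi_n^\od$ to an orthonormal basis. By reflection symmetry,
\[
\rho_0=\begin{pmatrix}\rho_n^\ev&0\\0&\rho_n^\od\end{pmatrix},\qquad
\rho_1-\rho_2=\begin{pmatrix}0&\omega_n\\ \omega_n&0\end{pmatrix}.
\]
Here $\omega_n$ is the third order parameter of \cite{FH2}, denoted there by $\tau_n$. As in that paper we put $y^2=(1-v)/(1+v)^2$ with $-1<v<1$. Then
\begin{equation}\label{eq:v}
T=\frac{(3+v^2)^3}{(1-v^2)^2},\qquad \nu_0=\frac{(1+v)^2}{3+v^2}.
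\end{equation}
The equation $\det\rho_1=\gamma_n$ becomes
\begin{equation}\label{eq:omega}
\omega_n^2=(1+3\gamma_n)\nu_0-4\gamma_n .
\end{equation}
We obtain the three duality relations conjectured in \cite[Section 4.2]{FH2}.

\begin{cor}\label{cor:dual}
For every $n$, the following are even functions of $v$:
\[
\frac{\rho_n^\ev+\rho_n^\od-2/3}{v(v+3)},\qquad \rho_n^\ev\rho_n^\od,\qquad(\rho_n^\ev-\rho_n^\od)\,\omega_n .
\]
\end{cor}
\begin{proof}
By \eqref{eq:v}, $T$ is even in $v$, and hence so is $\gamma_n$. The first two quantities equal $-2(1+3\gamma_n)/(9+3v^2)$ and $\gamma_n$. The square of the third is four times \eqref{eq:comm}, so it is even. The third quantity is analytic in $v$. It is non-zero at $v=0$, because $\gamma_n(27)<1/9$ by Proposition~\ref{prop:crit}. So it is even as well.
\end{proof}

\section{The Infinite Chain}\label{sec:inf}

By Theorem~\ref{thm:fin}, all that remains is to find the asymptotics of $W_{n-1}/W_n$. We do this in two lemmas, which lead to Theorem~\ref{thm:inf}.

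\subsection{Asymptotics of the Wronskian}
Put
\[
S_j(w)=\vt_j\Bigl(\frac{3w}2\Big|\frac{3\tau}2\Bigr),\qquad \chi=\frac{S_1}{S_2},\qquad K=\frac{f'(0)}{\chi'(0)},\qquad q=e^{-i\pi/(3\tau)},\qquad \beta=-\log|q| .
\]
For $0<\delta<\beta$, let $\|\cdot\|$ be the supremum norm on the strip $|\im(w/\tau)|\le\delta$, and set
\[
\kappa=\|\chi\|,\qquad C=\frac{2}{(e^\delta-1)(1-|q|^2)} .
\]
Finally, let $U_m=F_m^+$ for even $m$ and $U_m=F_m^-$ for odd $m$.

\begin{lem}\label{lem:asym}
If $\kappa<1$ and $C\kappa^{2n-1}$ is smaller than a suitable absolute constant, then
\[
\frac{W_{n-1}}{W_n}=K^{4n}\bigl(1+O(C^2\kappa^{4n-2})\bigr),
\]
with an absolute implied constant.
\end{lem}
\begin{proof}
The zeros of $W_{n-1}W_n$ in $\tau$ are isolated, so by continuity we may assume $W_{n-1}W_n\ne0$. For $m\in\{n-1,n\}$ and $M=2m+1$, define
\[
Y_m(w)=\frac{U_m(w)}{S_1(w)^M},\qquad \tilde Y_m(w)=\frac{U_m(w+\pi)}{S_1(w)^M}.
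\]
Since $f^M$ divides $U_m$, both are holomorphic for $|\im(w/\tau)|<2\beta$. By \eqref{eq:per}, $Y_m$ is periodic and $\tilde Y_m$ is antiperiodic under $\pi\tau$. As $S_1(w\pm\pi/3)=\pm S_2(w)$, equation \eqref{eq:TQ} at $w$ and at $w+\pi$ becomes
\[
\tilde Y_m(w-\tfrac\pi3)-\tilde Y_m(w+\tfrac\pi3)=\chi^MY_m(w),\qquad
Y_m(w-\tfrac\pi3)-Y_m(w+\tfrac\pi3)=\chi^M\tilde Y_m(w).
\]
Expand in the Fourier modes $e^{ikw/\tau}$. The difference operator multiplies the $k$-th mode by $q^k-q^{-k}$, which for $k\ne0$ has modulus at least $e^{\beta|k|}(1-|q|^2)$. The $k$-th coefficient of a function $h$ has modulus at most $e^{-\delta|k|}\|h\|$. Let $y_m$ be the constant term of $Y_m$; that of $\tilde Y_m$ is zero. Summing the series, we get
\[
|\tilde Y_m|\le C\kappa^M\|Y_m\|,\qquad |Y_m-y_m|\le C\kappa^M\|\tilde Y_m\|\qquad\text{for }|\im(w/\tau)|\le\beta .
\]
On this strip, which contains $0$ and $-\pi/3$, we conclude that
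\[
Y_m=y_m\bigl(1+O(C^2\kappa^{2M})\bigr),\qquad \tilde Y_m=y_m\,O(C\kappa^M).
\]
In particular $y_m\ne0$. Put $s=S_1'(0)/f'(0)$, so that $K=S_2(0)/s$. Then \eqref{eq:W} and \eqref{eq:link} read
\begin{gather*}
W_m=-\bigl(sS_2(0)\bigr)^M\bigl(Y_m(0)Y_m(-\tfrac\pi3)-\tilde Y_m(0)\tilde Y_m(-\tfrac\pi3)\bigr),\\
S_2(0)^{2n+1}\,Y_n(-\tfrac\pi3)=-s^{2n-1}\,Y_{n-1}(0).
\end{gather*}
Up to the stated error, the first gives $W_{n-1}/W_n=(y_{n-1}/y_n)^2(sS_2(0))^{-2}$ and the second gives $y_{n-1}/y_n=-S_2(0)^{2n+1}s^{1-2n}$. The lemma follows.
\end{proof}

\begin{lem}\label{lem:K}
With $\xi$ as in \eqref{eq:xi} and $X=\xi^3$, we have $K^4=256\,\xi/(8+X)^3$.
\end{lem}
\begin{proof}
We may take $\tau$ imaginary. Let $J(\zeta)=(x_0x_1+x_1x_2+x_2x_0)/\Pi^2$. Both $J$ and $\chi^2+\chi^{-2}$ are even elliptic functions for the lattice $\frac\pi3\Z+\pi\tau\Z$, with poles only on that lattice. Their principal parts at $0$ are $-(f'(0)\zeta)^{-2}$ and $(\chi'(0)\zeta)^{-2}$. Hence $\chi^2+\chi^{-2}+K^2J$ is constant.

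At $\zeta=\pi/2$ and $\zeta=(\pi+\pi\tau)/2$ we have $\chi^2=1$ and $\chi^2=-1$. The corresponding values of $J$ are $2\xi_j+\xi_j^{-2}$ for $j=2$ and $j=3$, where $\xi_j=\vt_j(0|\tau)/\vt_j(\eta|\tau)$. By \eqref{eq:t}, the numbers $\xi_2<0<\xi<1<\xi_3$ are the three roots of $Z^3-tZ+2$. So $\xi_2+\xi_3=-\xi$ and $\xi_2\xi_3=-2/\xi$, and
\[
\frac4{K^2}=(\xi_3-\xi_2)\Bigl(2-\frac{\xi_2+\xi_3}{\xi_2^2\xi_3^2}\Bigr)=(\xi_3-\xi_2)\,\frac{8+X}4,\qquad(\xi_3-\xi_2)^2=\frac{8+X}\xi .\qedhere
\]
\end{proof}

\subsection{The limiting densities}
For $T\ge27$ let $\gamma_\infty(T)$ be the root in $(0,1/9]$ of
\begin{equation}\label{eq:cubic}
(1+3\gamma)^3=T\gamma(1-\gamma)^2 .
\end{equation}
Under $\gamma=X/(8+X)$ this equation becomes $T=(2+X)^3/X$ with $0<X\le1$. So the root exists and is unique, and by \eqref{eq:xi} it corresponds to $X=\xi^3$.

\begin{thm}\label{thm:inf}
(i) We have $\gamma_n(T)\to\gamma_\infty(T)$ for all $T\ge27$. For each $T_0>27$ the convergence is exponentially fast, uniformly in $T\ge T_0$.

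(ii) For fixed $n$, $\gamma_n(T)-\gamma_\infty(T)=O(T^{-n})$ as $T\to\infty$.

(iii) Let the couplings be positive, and labelled so that $\lambda_0\le\lambda_1,\lambda_2$. Let $\rho_j^+\ge\rho_j^-$ be the roots of
\[
\rho^2-\bigl(1+\gamma_\infty-(1+3\gamma_\infty)\nu_j\bigr)\rho+\gamma_\infty=0 .
\]
In an orthonormal eigenbasis of $\rho_0$, ordered by decreasing eigenvalue,
\[
\rho_0\to\operatorname{diag}(\rho_0^+,\rho_0^-),\qquad \rho_1\to\operatorname{diag}(\rho_1^-,\rho_1^+),\qquad \rho_2\to\operatorname{diag}(\rho_2^-,\rho_2^+).
\]
\end{thm}
\begin{proof}
Evaluating \eqref{eq:G} at $\zeta=\pi\tau/2$ and using Lemma~\ref{lem:K}, we see that
\[
R_n=\frac{W_{n-1}}{K^{4n}W_n}=\Bigl(\frac{(8+X)^3}{256X}\Bigr)^n\det G\,\Big|_{(x_0,x_1,x_2)=(X,1,1)}
\]
is a rational function of $X$. From $t^3=(2+X)^3/X$ we get $t\partial_t=\frac{3(2+X)}{2(X-1)}X\partial_X$. Hence $t\partial_t\log K^4=-4(2+X)/(8+X)=-(1+3\gamma_\infty)$, and \eqref{eq:gamma} becomes
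\begin{equation}\label{eq:diff}
\gamma_n-\gamma_\infty=\frac{2+X}{2n(1-X)}\,X\partial_X\log R_n .
\end{equation}

By Jacobi's imaginary transformation, $|\chi(w)|=|\vt_1(w/\tau)/\vt_4(w/\tau)|$, where the theta functions on the right have nome $q^2$. For imaginary $\tau$ and real $w/\tau$ this is at most the square root of the elliptic modulus, which is less than $1$. For small $\delta$ we therefore have $\kappa\le\kappa_0<1$ on a complex neighbourhood of any given imaginary $\tau$. Lemma~\ref{lem:asym} and Cauchy's estimate show that \eqref{eq:diff} tends to zero exponentially, uniformly on compact subsets of $0<X<1$.

Next take $\delta=1$ and let $\tau$ be any point for which $|q|$ is small. Then $C$ is bounded and $\kappa=O(|q|^{1/2})$. The same transformation shows that $X=8q^2+O(q^4)$ is a power series in $q^2$. Lemma~\ref{lem:asym} gives $|R_n-1|\le(C_1|X|)^{n-1/2}$ on a punctured disc about $X=0$, where $C_1$ and the disc do not depend on $n$. Since $R_n$ is rational, $R_n=1+O(X^n)$. This proves (ii), because $T\sim8/X$. It also extends the uniform exponential convergence down to $X=0$. The case $T=27$ of (i) is Proposition~\ref{prop:crit}.

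For (iii), the eigenvalues converge by \eqref{eq:trdet}. The traceless parts of the $\rho_j$ are three vectors in a Euclidean plane with sum zero. Their squared lengths are $\frac14(\tr\rho_j)^2-\gamma_n$. Since $\tr\rho_0\ge\tr\rho_j\ge0$, the first is the longest. By \eqref{eq:comm} and \eqref{eq:cubic} the three become collinear as $n\to\infty$. In the limit the other two must therefore be non-positive multiples of the first.
\end{proof}

\begin{cor}\label{cor:FH}
For $\lambda=(1,y,y)$ the formulae \eqref{eq:FH} hold. Moreover, $\omega_n\to4\sqrt v/(3+v)$ for $v\ge0$, and $\omega_n\to0$ for $v\le0$. For fixed $n$, each of $\rho_n^\ev$ and $\rho_n^\od$ differs from its limit by $O(y^{-2n})$ as $y\to\infty$ and by $O(y^{2n})$ as $y\to0$. For $\rho_n^\ev+\rho_n^\od$ and for $\omega_n$ the error as $y\to0$ is $O(y^{4n})$.
\end{cor}
\begin{proof}
By \eqref{eq:v}, $\gamma_\infty=(1-|v|)^2/(3+|v|)^2$. Substituting in \eqref{eq:trdet} and \eqref{eq:omega} gives
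\[
\rho_n^\ev+\rho_n^\od\to\frac23-\frac{8v(v+3)}{3(3+|v|)^2},\qquad
(\rho_n^\ev-\rho_n^\od)^2\to\frac{32(|v|-v)(1-v)(3+v)}{(3+|v|)^4},\qquad
\omega_n^2\to\frac{8(v+|v|)}{(3+|v|)^2}.
\]
We have $\rho_n^\ev-\rho_n^\od=1$ at $y=\infty$ and $\omega_n=1$ at $y=0$. By continuity and the uniformity in Theorem~\ref{thm:inf}(i), the positive square roots must be taken. In terms of $y$ this is \eqref{eq:FH}. The error terms follow from Theorem~\ref{thm:inf}(ii), since $T\sim8y^2$ as $y\to\infty$ and $T\sim y^{-4}$ as $y\to0$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have written the ground states of the chain with couplings of period three as contour integrals (Theorem~\ref{thm:gs}) and computed their Gram matrix (Proposition~\ref{prop:G}). This determines the densities in finite size (Theorem~\ref{thm:fin}) and in infinite size (Theorem~\ref{thm:inf}) for all positive couplings. On the line $(1,y,y)$ we obtain the sum rules (Theorem~\ref{thm:sum}), the duality (Corollary~\ref{cor:dual}), the order parameters with their scale-free property (Corollary~\ref{cor:FH}) and the critical product formula (Proposition~\ref{prop:crit}) conjectured in \cite{FH1,FH2}. The duality has a geometric meaning: dual couplings lie on the same cubic curve $T=\mathrm{const}$, and they are joined by varying the dynamical parameter.

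Several ingredients come from earlier work. The integral \eqref{eq:Psi} and Theorem~\ref{thm:FWZ} are due to \cite{FWZ}, where fermions, norms and correlation functions are not considered. The use of exchange relations to study such ground states goes back to \cite{DZ}. The dictionary between tiles and fermions is that of \cite{FNS} at the critical point. Its version with heights, and the elliptic parametrisation of the couplings, appear in \cite{HF}, and the cubic \eqref{eq:t} is familiar from the three-colour model \cite{Bax,R1}. Pairing representatives of homology and cohomology to obtain a norm, as in Lemma~\ref{lem:pair}, is a method of \cite{HL}. Lemma~\ref{lem:var} is a lattice form of the $tt^*$ connection of \cite{CV}.

Equation \eqref{eq:TQ} is Baxter's $TQ$ equation for the ground state of the supersymmetric XYZ chain of length $2m+1$, studied in \cite{St,BM,MB}. The integral \eqref{eq:Q} thus represents the $Q$-eigenvalue of that chain, with the dynamical parameter in the place of the spectral parameter. This accounts for the link between the two chains noticed in \cite{FH1}. Sum rules and correlations of the XYZ chain itself are treated in \cite{ZJ,BrH,HR}. We have not used those results or the assumptions made there.

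Some conjectures of \cite{FH2} are not proved here. They concern the integrality, signs and factorisation of the ground state polynomials, and the Painlev\'e VI recursion and large-$n$ form of $m_{\pm n}$. The corresponding recursion for the polynomials of \cite{BM} is proved in \cite{R2}. We have also said nothing about the spectral gap or about open chains.

\appendix

\section{The Cases $n\le3$}\label{app:ex}

For $n=1$ the projector is $P_{ij}=\delta_{ij}-\sqrt{\nu_i\nu_j}$. So $\rho_j$ has rank one and trace $1-\nu_j$, and $\gamma_1=0$.

By \eqref{eq:expand} we have $\det G=G_{00}/\ip{B_0}{PB_0}$. On the line $(1,y,y)$, Theorem~\ref{thm:sum} therefore gives
\[
\det G=y^{4n}\,\frac{m_nm_{-n}}{m_{n+1}m_{-n-1}}.
\]
The polynomials listed in \cite{FH2} satisfy $m_2m_{-2}=1+2y^2$ and
\begin{align*}
m_3m_{-3}&=(1+4y^2)(1+2y^2+2y^4)=y^4(T-2),\\
m_4m_{-4}&=(1+5y^2+8y^4)(1+7y^2+12y^4+14y^6+8y^8)=y^8(T-6)(T+1).
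\end{align*}
By \eqref{eq:gamma}, for arbitrary couplings,
\[
\gamma_2=\frac1{T-2},\qquad \gamma_3=\frac{T^2+4T-4}{(T-2)(T-6)(T+1)}.
\]
These agree with $\gamma_\infty=T^{-1}+11T^{-2}+\cdots$ to the order stated in Theorem~\ref{thm:inf}(ii). At $T=27$ they equal $1/25$ and $17/300$, in agreement with the next proposition.

\section{The Trigonometric Case}\label{app:trig}

Equal couplings correspond to $p\to0$. The following formula was conjectured in \cite[Section 4.3]{FH2}.

\begin{prop}\label{prop:crit}
At $y=1$,
\[
\rho_n^\ev-\rho_n^\od=\frac43\prod_{k=1}^n\frac{3k-2}{3k-1},\qquad\text{and hence}\qquad
\gamma_n(27)=\frac19-\frac49\prod_{k=1}^n\Bigl(\frac{3k-2}{3k-1}\Bigr)^2\longrightarrow\frac19 .
\]
\end{prop}
\begin{proof}
At $p=0$ we have $g^\pm=1$, and $U_m$ is an odd trigonometric polynomial of degree at most $3m+1$. By \eqref{eq:per} and \eqref{eq:TQ}, its frequencies have the parity of $m+1$ and are not divisible by $3$. So $U_m=\sum_{j=0}^mb_j\sin k_jw$ with $k_j=3m+1-6j$. Vanishing to order $2m+1$ at $w=0$ is a Vandermonde system, as in \cite{St}. Its non-zero solutions have $b_j^{-1}\propto k_j\prod_{l\ne j}(k_j^2-k_l^2)$ and vanish to order exactly $2m+1$. By \eqref{eq:link} and induction on $m$, $U_m$ is non-zero at $p=0$. We find
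\[
E_m:=\frac{b_m}{b_0}=\prod_{k=1}^m\frac{3k+1}{3k-1}.
\]

Now let $p>0$ be small and write $U_m=\sum_ku_ke^{ikw}$. The $u_k$ are uniformly bounded, converge as $p\to0$, and vanish when $3$ divides $k$. By \eqref{eq:per} and the oddness of $U_m$, the function $V_m(r)=e^{3i(2m+1)r/2}\,U_m(r+\pi\tau/2)$ is even. Hence
\[
V_m(r)=2\sum_{k\ge-3m-1}u_kp^{k/2}\cos\bigl((k+3m+\tfrac32)r\bigr)\;\propto\;\cos\frac r2-E_m\,p\cos\frac{5r}2+o(p).
\]
Since $V_m(\pi)=0$, the component of $F_m$ other than $U_m$ vanishes at $\zeta=\pi\tau/2$. At this point \eqref{eq:G} and \eqref{eq:W} give
\begin{align*}
\frac{G_{00}^2}{\det G}&=\frac{[F_n(\zeta),F_{n-1}(\zeta)]^2}{[F_n(\zeta),F_n(\zeta+\eta)]\,[F_{n-1}(\zeta),F_{n-1}(\zeta+\eta)]}\\
&=\biggl|\frac{V_n(0)\,V_{n-1}(0)}{V_n(\pi/3)\,V_{n-1}(\pi/3)}\biggr|=\frac43\bigl(1-2(E_n+E_{n-1})p+o(p)\bigr).
\end{align*}
By Lemma~\ref{lem:var}, $n(\rho_n^\ev-\rho_n^\od)=D_0\log(G_{00}^2/\det G)$. By \eqref{eq:xi}, $x_0/x_1=1-9p+O(p^2)$. At $y=1$ we therefore have $n(\rho_n^\ev-\rho_n^\od)=\frac29(E_n+E_{n-1})$. Finally,
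\[
E_n+E_{n-1}=6n\prod_{k=1}^n\frac{3k-2}{3k-1},
\]
which gives the first formula. The second follows from $\rho_n^\ev+\rho_n^\od=2/3$ and $\gamma_n=\rho_n^\ev\rho_n^\od$.
\end{proof}

\end{document}
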